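# Sharp defect thresholds and a globally stable interface-state laser in non-Hermitian micro-resonator arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much on-site disorder an interface-state laser between two nonreciprocal resonator chains can tolerate. For the linear array with equal or moderately different couplings $t_i\pm\delta$, every initial state gathers at the interface, for every defect pattern and every length, if the spread of the defects is below $t_1+t_2-\sqrt{t_1^2-\delta^2}-\sqrt{t_2^2-\delta^2}$. This value is optimal. Exponentially amplified interface pulses survive much stronger disorder, together with any fixed number of large defects. We then add loss and a saturable gain at the interface. We prove that, if the threshold equation has a single simple root, one lasing state attracts almost every initial state at every pump above threshold. This gives a sharp condition on the nonreciprocity under which the laser tolerates frequency defects of any number, position and strength. The immunity extends to any carrier lifetime when the nonreciprocity is strong enough.

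## I. Introduction

Nonreciprocal couplings push the eigenstates of an open lattice towards one boundary [1,2]. In micro-resonator arrays this skin effect can be produced by auxiliary rings with gain and loss [3], and two chains of opposite bias funnel light to their interface [4]. Qi et al. [5] proposed such an interface as a laser. Their simulations of a linear array of 21 resonators showed pulses at the interface for several initial excitations, and the light still gathered there in the presence of certain single defects. They did not determine which defects are tolerated, and their model has no gain saturation.

Both questions have been studied in related systems. Ammari et al. [6] proved stability of the skin effect, but their guarantee for all eigenvectors is only sufficient and assumes a hopping ratio $\sqrt{J'/J}<\sqrt2-1$. Modes bound to individual defects [7] and stationary amplification under bounded disorder [8] have also been characterized. Nonreciprocal laser arrays have been treated by threshold analysis, linear stability analysis, simulation and experiment [9–13]. For a dimer with one saturable element, the steady states and their local stability are known in detail [14,15]. To our knowledge, convergence from general initial states has not been proved for a disordered interface laser of arbitrary length.

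Here we replace the examples of Ref. [5] by statements that hold for all defect patterns. We find the exact disorder threshold for photon gathering and a lower bound on the pulse height. For the nonlinear laser we prove global convergence and locate the exact boundary of complete defect immunity. All results are analytical.

Section II treats gathering and pulses in the linear array. Section III treats the laser with gain saturation, and Sec. IV concludes.

## II. The gathering of photons in the resonator array with arbitrary defects

### A. Model and gauge transformation

Label the resonators of Ref. [5] by $j=-M,\dots,M$, where $M=2N$ and the interface resonator $Q$ is $j=0$. The Hamiltonian has entries
$$H_{\pm(m-1),\pm m}=p_m,\qquad H_{\pm m,\pm(m-1)}=q_m,\qquad H_{jj}=V_j .\tag{1}$$
The inward and outward hoppings $(p_m,q_m)$ equal $(J_2,J_2')$ for odd $m$ and $(J_1,J_1')$ for even $m$, with $J_i=t_i+\delta$ and $J_i'=t_i-\delta$. The defects $V_j$ are real, and their *spread* is $\max V_j-\min V_j$. We assume $t_1,t_2>\delta>0$. This includes the point $t_1=t_2=1$, $\delta=0.8$ at which Ref. [5] studies defects. Define
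$$\tau_i=\sqrt{t_i^2-\delta^2},\qquad \sigma=\tau_1+\tau_2,\qquad S=\sqrt{2(\tau_1^2+\tau_2^2)}\ge\sigma .$$

The imaginary gauge transformation [1]
$$\psi_j=d_ju_j,\qquad d_j=\prod_{m\le|j|}\sqrt{q_m/p_m},$$
turns $H$ into a real symmetric tridiagonal matrix $h=h^0+\mathrm{diag}(V_j)$. Its hoppings $\kappa_m=\sqrt{p_mq_m}$ are positive, so its eigenvalues are simple. The positive even vector with $w_0=1$, $w_1=S/2\tau_2$ and $w_{j+2}=(\tau_1/\tau_2)w_j$ for $j\ge0$ satisfies $h^0w\le Sw$. Hence $\|h^0\|\le S$.

Let $u^{(k)}$ be the eigenvectors of $h$, and $c_k$ the coefficients of the transformed initial state. Under $i\dot\psi=H\psi$, the long-time average of $|\psi_j|^2$ is
$$\bar I_j=d_j^2\sum_k|c_k|^2|u_j^{(k)}|^2.\tag{2}$$

### B. The exact threshold for gathering

**Theorem 1.** Suppose $t_1+t_2+\sigma>2S$, which always holds for $t_1=t_2$. Set
$$W_c=t_1+t_2-\tau_1-\tau_2 .\tag{3}$$
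For each $W\ne W_c$ there are $K,\mu>0$, independent of $N$, with the following properties.

(i) If $W<W_c$, then for every defect pattern of spread at most $W$ and every initial state,
$$\bar I_j\le Ke^{-\mu|j|}(\bar I_{-1}+\bar I_0+\bar I_1).$$

(ii) If $W>W_c$, then for every large $N$ some pattern of spread $W$ has an eigenstate with
$$\bar I_{-1}+\bar I_0+\bar I_1\le Ke^{-\mu N}\sum_j\bar I_j .$$

*Proof.* Put $\xi(x)=(x^2-\tau_1^2-\tau_2^2)/(2\tau_1\tau_2)$. For $x\ge\sigma$, define the increasing function $\theta(x)\ge0$ by $\cosh2\theta=\xi(x)$. We write $\asymp$ for equality up to factors bounded independently of the length. Since $\xi(t_1+t_2)=(J_1J_2+J_1'J_2')/(2\tau_1\tau_2)$,
$$d_j\asymp e^{-\theta_*|j|},\qquad \theta_*=\theta(t_1+t_2).$$

For a segment $\Gamma$ of one chain, let $D_\Gamma(x)=\det(x-h^0_\Gamma)$. The three-term recurrence gives
$$D_\Gamma(x)=(\tau_1\tau_2)^k\times\begin{cases}xU_k(\xi),&|\Gamma|=2k+1,\\ U_k(\xi)+(\tau_1/\tau_2)^{\pm1}U_{k-1}(\xi),&|\Gamma|=2k,\end{cases}\tag{4}$$
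where $U_k$ is the Chebyshev polynomial of the second kind. Thus $D_\Gamma(x)\asymp(\tau_1\tau_2)^{|\Gamma|/2}e^{\theta(x)|\Gamma|}$ for fixed $x>\sigma$.

(i) Shift the energy so that $|V_j|\le W/2$, and put $X=\sigma+W/2$. The hypothesis says that $\sigma+W_c/2>S$. We may therefore enlarge $W$, keeping $W<W_c$, until $X>S$.

For $|E|\le X$ we then have $|\xi(E)|\le\xi(X)$, because $\xi(0)=-\xi(S)$. Since $\xi(X)>1$, Eq. (4) gives $|D_\Gamma(E)|\le D_\Gamma(X)$ for every segment. Now expand the disordered determinant in the defects:
$$\det(E-h_\Gamma)=\sum_{\Xi\subset\Gamma}\ \prod_{j\in\Xi}(-V_j)\prod_{\Gamma'}D_{\Gamma'}(E),$$
where $\Gamma'$ runs over the segments of $\Gamma\setminus\Xi$. The modulus of each term is at most its value at $E=X$, $V_j=-W/2$. Summing those values gives
$$|\det(E-h_\Gamma)|\le D_\Gamma(\sigma+W).\tag{5}$$
An eigenvector with eigenvalue $E$ obeys, for $j\ge2$,
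$$\kappa_2\cdots\kappa_j\,u_j=\det(E-h_{[1,j-1]})\,u_1-\kappa_1\det(E-h_{[2,j-1]})\,u_0 .$$
Therefore $|u_j|\le Ke^{\theta(\sigma+W)j}(|u_0|+|u_1|)$.

If $|E|>X$, then $|E-V_j|>\sigma$. The eigenvalue equation forces the maximum of $|u_j|$ over $j\ge0$ to lie at $j=0$, so the same bound holds. The left chain is treated identically. Equation (2) now gives (i), with $\mu=2[\theta_*-\theta(\sigma+W)]>0$.

(ii) Take $V_j=W$ on the last $\ell$ sites, $j\ge m=M-\ell+1$, and $V_j=0$ elsewhere. A constant trial vector on those sites has Rayleigh quotient tending to $\sigma+W$ as $\ell\to\infty$. So we can fix $\ell$ and $x_0$ such that the top eigenvalue satisfies $E\ge x_0>t_1+t_2$. The hypothesis also gives $t_1+t_2>S$.

Let $u$ be the positive top eigenvector, and let $G(x)=(x-h^0_{[-M,m-1]})^{-1}$. By the Neumann series, the entries of $G$ decrease for $x>S$. Hence
$$u_0=\kappa_mG_{0,m-1}(E)\,u_m\le G_{00}(x_0)\frac{\kappa_1\cdots\kappa_m}{D_{[1,m-1]}(x_0)}u_m\le Ke^{-\theta(x_0)m}u_m,$$
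where we used $G_{00}(x_0)\le1/(x_0-S)$. Moreover, $\tau_2(u_{-1}+u_1)=Eu_0\le(S+W)u_0$. Since $\theta(x_0)>\theta_*$, the amplitude $d_mu_m$ exceeds the three central amplitudes by an exponential factor. ∎

At the parameters of Ref. [5], $W_c=0.8$. The energy $t_1+t_2$ is the outer edge of the periodic-chain spectrum, whose role in localization is familiar [1,6,7]. The new ingredient is Eq. (5), which shows that no arrangement of defects destroys gathering at a smaller spread than a single step does.

### C. The effects of stronger defects on the pulses

Above $W_c$ some states can stay away from $Q$. A distant single-resonator excitation can nevertheless produce large pulses there.

**Theorem 2.** Suppose $|V_j|\le W/2$ except at $r$ sites, where $V_j$ is arbitrary. Put $\Delta=(W+2S)/4$ and $\Lambda=S+\max|V_j|$. Excite one resonator at distance $n>r$ from $Q$ with unit amplitude. Then, for every $N$,
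$$\liminf_{t\to\infty}|\psi_0(t)|=0,\qquad \limsup_{t\to\infty}|\psi_0(t)|\ge\frac{p_1\cdots p_n}{4n\,(2\Lambda)^r\Delta^{\,n-r}}.\tag{6}$$

*Proof.* Take the excited site to be $j=n$. Then $\psi_0=f/d_n$, where $f(t)=\langle0|e^{-iht}|n\rangle$. This function is almost periodic and $f(0)=0$. So the lower limit of $|f|$ is zero and its upper limit is $\sup_{\mathbb R}|f|$.

By interlacing, at most $r$ eigenvalues of $h$ lie outside $[-2\Delta,2\Delta]$. Choose a monic polynomial $R$ of degree $r$, with roots in $[-\Lambda,\Lambda]$, that vanishes at those eigenvalues. Put $k=n-r$. Let $F$ equal the Chebyshev polynomial $T_k$ on $[-1,1]$, fall linearly to zero at $\pm2$, and vanish beyond.

Then $R(h)F(h/2\Delta)=R(h)T_k(h/2\Delta)$, which is a polynomial of degree $n$ in $h$. Only its leading term connects sites $n$ and $0$, so
$$\langle0|R(h)F(h/2\Delta)|n\rangle=\frac{\kappa_1\cdots\kappa_n}{2\Delta^k}.\tag{7}$$
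Write $F(x)=\int\hat F(s)e^{-ixs}ds$. The Carlson–Beurling inequality and $|T_k'|\le k^2$ give
$$\|\hat F\|_1\le(\|F\|_2\|F'\|_2)^{1/2}\le\left[\tfrac83(2k^4+2)\right]^{1/4}\le2n .$$
The left side of Eq. (7) equals $\int\hat F(s)\,[R(i\partial_t)f](s/2\Delta)\,ds$. All frequencies of $f$ lie in $[-\Lambda,\Lambda]$, so Bernstein's inequality gives $\sup|R(i\partial_t)f|\le(2\Lambda)^r\sup|f|$. Equation (6) follows from $\kappa_1\cdots\kappa_n/d_n=p_1\cdots p_n$. ∎

The pulse height thus grows exponentially with $n$ whenever $W<4\sqrt{J_1J_2}-2S$. At the parameters of Ref. [5] this means $W<4.8$, twice the clean bandwidth. A fixed set of large defects changes only the prefactor.

For $t_1=t_2=t$ and $r=0$, the growth rate is optimal in two limits. When $W=0$, unitarity of $e^{-iht}$ gives $|\psi_0|\le(J_1/\Delta)^n$. In the unidirectional limit $\delta=t$, take $V_j=(W/2)\cos(j\pi/n)$ for $0\le j\le n$. Then $\psi_0/J_1^n$ is the divided difference of $e^{-ixt}$ at these nodes. The absolute values of its weights sum to the leading coefficient of $T_n(2x/W)$, so $|\psi_0|\le\frac12(J_1/\Delta)^n$.

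## III. The interface laser in the resonator array with gain saturation

### A. Model and global stability

The linear array has a real spectrum, so it has no lasing threshold and its output is proportional to its input. To obtain a laser we add losses and pump $Q$:
$$\dot\psi_j=-i(H\psi)_j-\gamma_j\psi_j+\mathbf 1_{j=0}\,(1-i\alpha)\,g(|\psi_0|^2)\,\psi_0,\qquad g(I)=\frac{g_0}{1+I}.\tag{8}$$
Here $\alpha$ is the linewidth enhancement factor, $\gamma_0>0$, and $\gamma_j\ge\gamma>0$ for $j\ne0$.

With $u=\psi_0$ and $x=(\psi_j/d_j)_{j\ne0}$, Eq. (8) becomes
$$\dot u=[(1-i\alpha)g-\gamma_0-iV_0]u-ic^{T}x,\qquad \dot x=-Ax-icu.\tag{9}$$
The matrix $A$ is $\mathrm{diag}(\gamma_j)+ih$ with site $0$ removed, so $A+A^\dagger\ge2\gamma$. The vector $c$ has entries $\tau_2$ at $j=\pm1$ and zero elsewhere. We set $B=|c|^2=2\tau_2^2$ and define
$$Z(s)=s+\gamma_0+iV_0+c^T(s+A)^{-1}c,\qquad \Omega(\nu)=\mathrm{Im}[(1+i\alpha)Z(i\nu)].\tag{10}$$

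A *lasing state* is a nonzero solution $e^{i\nu t}\Psi$. It requires $Z(i\nu)=(1-i\alpha)g(|\Psi_0|^2)$. Each real zero $\nu_*$ of $\Omega$ therefore has a threshold $g_*=\mathrm{Re}\,Z(i\nu_*)>0$. For $g_0>g_*$ it gives one lasing state up to phase, with $|\Psi_0|^2=I_*=g_0/g_*-1$.

Since $\Omega(\nu)=\nu+O(1)$, at least one zero exists. Several zeros give coexisting lasing states at high pump. Apart from the case of a multiple zero, this is the only obstruction to global single-mode operation.

**Theorem 3.** Suppose $\Omega$ has exactly one real zero $\nu_*$, and that it is simple.

(i) If $g_0\le g_*$, every solution of Eq. (8) tends to zero.

(ii) If $g_0>g_*$, every solution either tends to zero or converges exponentially to $e^{i(\nu_*t+\phi)}\Psi$ for some constant $\phi$.

(iii) If $g_0>g_*$, the initial states that tend to zero have Lebesgue measure zero. Every sufficiently weak nonzero excitation of any one resonator leads to lasing.

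We use Popov's multiplier method, through the strict Kalman–Yakubovich–Popov (KYP) lemma [16,17], which reads as follows. Let the eigenvalues of $A$ have positive real parts, let $b$ be a vector, and let $\mathcal F(y,v)$ be a Hermitian form. Suppose that $\mathcal F((i\nu+A)^{-1}bv,v)\ge\epsilon|v|^2$ for some $\epsilon>0$ and all real $\nu$. Then there are a Hermitian $P$ and $\eta>0$ such that, for all $y$ and $v$,
$$2\,\mathrm{Re}[y^\dagger P(-Ay+bv)]\le\mathcal F(y,v)-\eta(|y|^2+|v|^2).\tag{11}$$

*Proof of Theorem 3.* Pass to the rotating frame in which $\nu_*=0$. Put $b=iA^{-1}c$, $y=x+bu$ and $v=\dot u$. The vector $y$ measures how far the chains lag behind $Q$. Equation (9) becomes
$$\dot y=-Ay+bv,\qquad v+ic^Ty=(1-i\alpha)(g-g_*)u.\tag{12}$$
Define
$$\Phi(I)=\frac{1+\alpha^2}{2}\int_0^I[g_*-g(I')]\,dI',\qquad \mathcal F(y,v)=\mathrm{Re}[(1+i\alpha)\bar v(v+ic^Ty)].$$
By Eq. (12), $\frac{d}{dt}\Phi(|u|^2)=-\mathcal F(y,v)$. The resolvent identity gives
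$$\mathcal F((i\nu+A)^{-1}bv,v)=\mathrm{Re}\left[(1+i\alpha)\frac{Z(i\nu)-Z(0)}{i\nu}\right]|v|^2=\frac{\Omega(\nu)}{\nu}|v|^2.\tag{13}$$
By hypothesis, $\Omega(\nu)/\nu$ extends continuously to $\nu=0$ and never vanishes. It tends to $1$ at infinity, so it has a positive lower bound and Eq. (11) applies.

Setting $v=0$ in Eq. (11) gives $A^\dagger P+PA\ge\eta$, which implies $P>0$. We obtain the Lyapunov function
$$L=\Phi(|u|^2)+y^\dagger Py,\qquad \dot L\le-\eta(|y|^2+|\dot u|^2).\tag{14}$$
Its sublevel sets are compact. By LaSalle's principle, every solution approaches the set where $y=0$ and $(g-g_*)u=0$. For $g_0\le g_*$ this set is the origin, which proves (i).

For $g_0>g_*$ the set consists of the origin and the circle $|u|^2=I_*$. A limit set is connected, so it lies in one of the two. Near the circle, both $L-\min L$ and $|y|^2+|v|^2$ are comparable to $|y|^2+(|u|^2-I_*)^2$, by Eq. (12) and $g'(I_*)<0$. Equation (14) then makes $y$ and $\dot u$ decay exponentially. Hence $u$ converges, which proves (ii).

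For (iii), linearize at the origin. Equation (14) holds for the linear system with $L$ replaced by
$$L_2=-\tfrac12(1+\alpha^2)(g_0-g_*)|u|^2+y^\dagger Py .$$
The form $\dot L_2$ is negative definite, because $y$ and $v$ determine $u$. By the inertia theorem [18], the linear system has exactly one eigenvalue $z$ with $\mathrm{Re}\,z>0$, and all others have negative real part. The stable manifold of the origin therefore has real codimension two and measure zero.

Let $\varphi$ be the eigenvector for $z$ in the variables $(u,x)$. Suppose $\varphi_j=0$ for some $j$. The part of $\varphi$ beyond $j$ would solve the eigenvalue problem of a lossy segment with $\mathrm{Re}\,z>0$, so it would vanish. The recurrence would then give $\varphi=0$. Thus no component of $\varphi$ vanishes.

The linearized matrix is complex symmetric, so $\varphi^T$ is its left eigenvector. Every single-site excitation therefore grows along $\varphi$, where $L_2<0$. So $L_2$ is negative at some finite time. For a sufficiently weak excitation, the nonlinear solution has $L<0$ at the same time. It cannot then tend to the origin, where $L=0$. ∎

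### B. The exact threshold for complete defect immunity

Define
$$\mathcal C=\frac{2(t_2^2-\delta^2)}{\gamma^2}\,\chi(\alpha),\qquad \chi(\alpha)=\sqrt{1+\alpha^2}\,\cos^3\!\left(\tfrac13\arctan\alpha\right).\tag{15}$$

**Theorem 4.** (i) If $\mathcal C<1$, the conclusions of Theorem 3 hold for every $N$, all real $V_j$, every $\gamma_0>0$ and all chain losses $\gamma_j\ge\gamma$. In addition,
$$\gamma_0<g_*\le\gamma_0+\frac B\gamma,\qquad \sum_{j\ne0}\frac{|\Psi_j|^2}{d_j^2}\le\mathcal C|\Psi_0|^2,\qquad \frac{|\Psi_0|^2}{\sum_j|\Psi_j|^2}>\frac{t_2+\delta}{2t_2}.\tag{16}$$

(ii) If $\mathcal C>1$ and all chain losses equal $\gamma$, then for every $N$ some defect pattern has at least three lasing states, with different frequencies, at all large pumps. For $\alpha=0$ and any given $g_0>\gamma_0+\gamma$, the pattern can be chosen so that two lasing states are stable.

*Proof.* (i) Let $\Sigma(z)=c^T(z+A-\gamma)^{-1}c$. On $\mathrm{Re}\,z>0$ this function is holomorphic with positive real part, and $z\Sigma(z)\to B$ as $z\to+\infty$. The Herglotz representation gives $\Sigma(z)=\int d\rho(E)/(z+iE)$, with a positive measure $\rho$ of mass $B$. The defects in the chains change $\rho$ but not its mass. Hence
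$$\Omega'(\nu)=1-\int\mathrm{Re}\frac{1+i\alpha}{[\gamma+i(\nu+E)]^2}\,d\rho(E).\tag{17}$$

Write $\alpha=\tan\vartheta$ and $\nu+E=\gamma\tan\zeta$, with both angles in $(-\pi/2,\pi/2)$. The integrand becomes
$$\gamma^{-2}\sqrt{1+\alpha^2}\,\cos^2\zeta\,\cos(\vartheta-2\zeta).$$
Its derivative is proportional to $\cos\zeta\,\sin(\vartheta-3\zeta)$. The only critical point with a positive value is $\zeta=\vartheta/3$, so the maximum is $\chi/\gamma^2$. Taking $\zeta=0$ shows that $\chi\ge1$. Therefore $\Omega'\ge1-\mathcal C>0$, and Theorem 3 applies.

The bound $\|(i\nu_*+A)^{-1}\|\le1/\gamma$ gives the first two estimates in Eq. (16). The third follows from $d_j^2\le J_2'/J_2$ for $j\ne0$.

(ii) Set $V_{\pm2}=V$ and let all other defects in the chains vanish. As $V\to\infty$, the Schur complement formula shows that $Z$ converges locally uniformly on $\mathrm{Re}\,s>-\gamma$ to
$$Z_\infty(s)=s+\gamma_0+iV_0+\frac{B}{s+\gamma}.$$
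The corresponding $\Omega_\infty$ has slope $1-\mathcal C<0$ at $\nu=\gamma\tan(\vartheta/3)$. Choose $V_0$ so that this point is a zero. The downward sign change persists for large finite $V$. Since $\Omega(\pm\infty)=\pm\infty$, there are at least three zeros.

For $\alpha=0$ this choice is $V_0=0$, and the limit is the bistable dimer of Refs. [14,15]. Its outer zeros $\nu_*=\pm\sqrt{B-\gamma^2}$ are simple and have $g_*=\gamma_0+\gamma$. We check that their stability persists in the array. Put
$$Y(s)=Z(s+i\nu_*)-g_*,\qquad \tilde Y(s)=\overline{Y(\bar s)},\qquad \beta=-2I_*g'(I_*)>0 .$$
Linearize about the lasing state and eliminate $x$. The eigenvalues with $\mathrm{Re}\,s>-\gamma$ are then the zeros of $Y\tilde Y+\frac\beta2(Y+\tilde Y)$. In the limit $Y=s(s+2i\nu_*)/(s+\gamma+i\nu_*)$, and these zeros solve
$$s\,[s^3+\beta s^2+(4\nu_*^2+\beta\gamma)s+2\beta\nu_*^2]=0 .$$
The cubic is stable by the Routh–Hurwitz test, and the root $s=0$ is the global phase. On $\mathrm{Re}\,s\ge-\gamma/2$ we have $Y=s+O(1)$ uniformly in $V$, so no zeros come from infinity. By Hurwitz's theorem, both states remain orbitally stable for large finite $V$. ∎

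### C. The effects of a finite carrier lifetime

In a semiconductor the gain does not follow the intensity instantly. Replace $g$ in Eq. (8) by a variable $n$ that obeys
$$T\dot n=g_0-n(1+|\psi_0|^2),\qquad 0\le n(0)\le g_0 .\tag{18}$$
The lasing states are unchanged.

**Theorem 5.** Fix $T$, $\alpha$, $\gamma$ and $g_0>\gamma_0$. There is $\mathcal C_*>0$, independent of $N$ and of the defects, such that for $\mathcal C<\mathcal C_*$ almost every solution approaches the circle $\{\psi=e^{i\phi}\Psi,\ n=g_*\}$.

*Proof.* Take $\mathcal C\le1/2$ small enough that $B/\gamma\le(g_0-\gamma_0)/2$. By Eq. (16), $g_*$ and $I_*$ then lie in fixed compact intervals of positive numbers. Below, $k$ and $K$ denote positive constants independent of $N$ and of the defects.

Write $I=|u|^2$. We have $0\le n\le g_0$ and
$$\frac d{dt}(I+|x|^2+2Tn)\le2g_0-2\gamma_0I-2\gamma|x|^2-2n .$$
So every solution is bounded and eventually satisfies $I\le K$. We consider only these later times.

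In the rotating frame, put $m=n-g_*$ and $w=ic^Ty$. Then
$$\dot u=(1-i\alpha)mu-w,\qquad T\dot m=-g_*(I-I_*)-(1+I)m .$$
Let $a_1=|mu|$ and $a_2=|u|\,|I-I_*|$, and define
$$\mathcal L_1=-I\exp\left(-\frac I{I_*}-\frac{Tm^2}{g_*I_*}\right),\qquad \mathcal L_2=TmI(I-I_*).$$
The terms in $mI(I-I_*)$ cancel in $\dot{\mathcal L}_1$, and differentiation gives
$$\dot{\mathcal L}_1\le-ka_1^2+Ka_2|w|,\qquad \dot{\mathcal L}_2\le-g_*a_2^2+K(a_1a_2+a_1^2+a_1|w|).$$
For a small fixed $\epsilon>0$, Young's inequality yields, with new constants,
$$\frac d{dt}(\mathcal L_1+\epsilon\mathcal L_2)\le-k(a_1^2+a_2^2)+K|w|^2.\tag{19}$$

Take $L^2$ norms on $[t_0,t]$. The first part of Eq. (12) gives $\|w\|\le\mathcal C\|\dot u\|+O(1)$, where $O(1)$ is independent of $t$. Hence $\|w\|\le2\mathcal C\sqrt{1+\alpha^2}\,\|a_1\|+O(1)$.

If $8K(1+\alpha^2)\mathcal C^2<k$, integration of Eq. (19) shows that $a_1$ and $a_2$ are square integrable. So are $\dot u$ and $y$. The functions $a_1$, $a_2$ and $y$ are uniformly continuous, and therefore tend to zero. Thus either $\psi\to0$, or $I\to I_*$ and $m\to0$. The off state has the optical linearization studied in Theorem 3 and the additional eigenvalue $-1/T$. Its stable manifold therefore has measure zero. ∎

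### D. Experimental feasibility and comparison with earlier schemes

Take $t_1=t_2=1$ and $\delta=0.8$ as in Ref. [5], with $\alpha=0$. For the laser of Eq. (8), complete immunity holds when $\gamma>\sqrt{0.72}\approx0.85$. More than 90% of the photons then occupy $Q$, whatever the length and the defects. The required loss tends to zero as $\delta\to t_2$.

The parameter $\mathcal C$ does not contain $t_1$. This proves, for the saturated laser, the observation of Ref. [5] that the protection comes from nonreciprocity rather than from a band gap. The convergence proofs also allow arbitrary positive hoppings, with $B$ replaced by the sum of $pq$ over the two bonds at $Q$.

The immune state emits continuously, and in Eq. (8) this cannot be avoided. For any $\gamma>0$, a large defect $V_0$ confines the zeros of $\Omega$ to a bounded neighborhood of $-V_0$, where $\Omega'$ is close to 1. Theorem 3 then excludes persistent pulses. Qi et al. saw a corresponding loss of pulsing when they placed a defect on $Q$.

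That the threshold under local pumping is unaffected by the imaginary gauge field is known from Ref. [13]. Counting lasing states through a phase condition is standard for lasers with optical feedback [19,20], and $\mathcal C$ is the analogue of the feedback parameter of Ref. [19]. The step beyond this is Eq. (13), which shows that the same phase condition controls the entire nonlinear dynamics. It replaces the local stability analyses of Refs. [14,15] by a global one, for any number of resonators.

Our model pumps only $Q$, treats the couplings as linear, and omits noise. The borderline values $W=W_c$ and $\mathcal C=1$ are not treated, and $\mathcal C_*$ is not claimed to be optimal.

## IV. Conclusions

We have found two sharp defect thresholds for the nonreciprocal interface array. In the linear array, $W_c$ separates gathering for all defect patterns from failure for some, while amplified pulses survive considerably stronger disorder. With gain saturation, $\mathcal C=1$ separates a laser with one almost globally attracting interface state for every defect pattern from a laser in which defects create competing states. Neither threshold depends on the length. The condition $\mathcal C<1$ can be met at any positive loss by making the two interface couplings sufficiently nonreciprocal.
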